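\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pl}{\underline{p}}
\newcommand{\pu}{\overline{p}}
\DeclareMathOperator{\suf}{suf}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Optimal error exponents for context trees]{Optimal error exponents for unbounded context trees without mixing assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

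\begin{abstract}
We show that the context tree of a non-null chain with unbounded variable memory, truncated at any level, can be estimated with exponentially small probability of error. No assumption is made on mixing or on the continuity rate. When the transition probabilities are also continuous, at whatever rate, we determine the best underestimation exponent for each prescribed overestimation exponent, and we give an estimator attaining it. As a consequence, the algorithm Context and the BIC have the optimal underestimation exponent. Examples show that neither non-nullness nor continuity can simply be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the speed at which the context tree of a chain with unbounded memory can be recovered from a sample. We prove that the exponential convergence established by Galves and Leonardi \cite{GL08} survives the removal of their summability hypothesis. For non-null continuous chains, a class that contains theirs, we also find the exact optimal exponents.

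In the variable memory models of Rissanen \cite{Ris}, the law of the next symbol is determined by a suffix of the past, called its context. The contexts are the leaves of a tree, which is unbounded when their lengths are. The tree is usually estimated either by pruning, as in Rissanen's algorithm Context, or by penalized likelihood. An estimator may create a node that is not in the tree (overestimation) or miss one that is (underestimation). In an unbounded tree some nodes are always missed, so the trees are compared up to a fixed level $K$.

Consistency was proved for bounded trees by Rissanen \cite{Ris} and by B\"uhlmann and Wyner \cite{BW}, and for unbounded trees by Ferrari and Wyner \cite{FW} and by Csisz\'ar and Talata \cite{CT}. Galves and Leonardi \cite{GL08} obtained an exponential bound in the unbounded case, assuming non-nullness and a summable continuity rate. Leonardi \cite{Leo} treated penalized likelihood under the same hypotheses. Garivier and Leonardi \cite{GL11} bounded overestimation with no mixing condition. For underestimation they weakened non-nullness but kept summability, and they conjectured that some non-nullness or mixing condition is necessary. In these three papers summability serves to show that the frequencies of words concentrate around their means; see Chazottes et al.\ \cite{CGT} for later inequalities of this kind. The procedures of Morvai and Weiss \cite{MW} and of Gallo and Leonardi \cite{GaL} are consistent for all stationary ergodic chains, with no rate for underestimation. Belloni and Oliveira \cite{BO} give bounds in terms of the observed counts, and turn them into explicit rates under $\beta$-mixing.

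Optimal exponents are known for the order of a finite Markov chain. In the spirit of Hoeffding \cite{Hoe}, Merhav et al.\ \cite{MGZ} minimized underestimation for a prescribed overestimation exponent. Finesso et al.\ \cite{FLN} found the best underestimation exponent of a consistent estimator, and Gassiat and Boucheron \cite{GB} treated hidden Markov models. Leonardi \cite{Leo} left the corresponding optimality question for context trees open. We know of no answer to it for unbounded trees, even under summability.

We prove two theorems. The first is an explicit exponential bound valid for every non-null probabilistic context tree, and also for the chains of \cite{GL11}. It is proved for the estimator of \cite{GL08} and for a new estimator that has no depth parameter. Its exponent is linear in the frequency of the rarest word involved, whereas those of \cite{GL08,Leo,GL11} are quadratic. The second theorem gives, for non-null continuous chains, the exact trade-off between the two exponents, and shows that the new estimator attains it. The classical estimators attain its endpoint, which answers Leonardi's question. Neither theorem requires ergodicity or uniqueness of the stationary law.

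The reason why mixing is not needed is that every internal node has two descendants whose transition probabilities stay apart whatever the remote past is. To detect the node it is enough that these two words occur often, and their frequencies need not converge. The tools are classical. Likelihood ratio and martingale bounds on overestimation are used in \cite{FLN,RA,GL11}. Testing whether one law fits all descendants of a node comes from \cite{BO,GaL}. A lower bound on counts derived from non-nullness also appears in Alquier and Doukhan \cite{AD}. The second theorem uses the method of types and the change of measure of \cite{Hoe,MGZ,FLN}. That large deviation estimates do not require uniqueness is familiar from Gibbs measures \cite{FO}.

Section~\ref{sec:def} contains the statements. Section~\ref{sec:ineq} proves two inequalities for empirical counts, and Section~\ref{sec:proofs} derives the results from them. Section~\ref{sec:final} compares the constants with those of \cite{GL08}.

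\section{Definitions and results}\label{sec:def}

Let $A$ be a finite alphabet with $|A|\ge2$. Let $A^*$ be the set of finite words, including the empty word $\lambda$, and let $\ell(w)$ be the length of $w$. We write $u\preceq w$ if $w$ ends in $u$, and $u\prec w$ if moreover $u\ne w$. Deleting the first letter of $w$ gives $\suf(w)$. A set of words is an \emph{antichain} if it contains no pair $u\prec w$. Logarithms are natural and $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence.

Let $(X_i)_{i\in\Z}$ be a stationary chain on $A$, not necessarily ergodic. Put $p(w)=\P(X_1^{\ell(w)}=w)$. When $p(w)>0$, put $p(a|w)=p(wa)/p(w)$ and
\[
\pl(a|w)=\inf_{v\succeq w,\ p(v)>0}p(a|v),\qquad
\pu(a|w)=\sup_{v\succeq w,\ p(v)>0}p(a|v).
\]
A set $J\subset A^*$ closed under taking suffixes defines a tree. Its leaves are the words outside $J$ whose proper suffixes all lie in $J$.

\begin{definition}
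A word $u$ is an \emph{internal node} if $p(u)>0$ and $\pl(\cdot|u)\ne\pu(\cdot|u)$. The set $I$ of internal nodes defines the \emph{context tree} $\TT$. The set $I_K=\{u\in I\colon\ell(u)<K\}$ defines the \emph{truncated tree} $\TT|_K$.
\end{definition}

The leaves of $\TT$ with positive probability are the usual finite contexts. An \emph{estimator} is a sequence of suffix-closed sets $\hat I_n$, functions of $X_0^{n-1}$, with associated trees $\hat\TT_n$. Its overestimation and underestimation events are
\[
O_n=\{\hat I_n\not\subset I\},\qquad U_{n,K}=\{I_K\not\subset\hat I_n\},
\]
so that $\{\hat\TT_n|_K\ne\TT|_K\}\subset O_n\cup U_{n,K}$. The set $I$ is empty only for independent symbols, and then underestimation is impossible. We exclude this case from statements involving $I_K$.

The chain is \emph{non-null} if $\eta:=\min_a\pl(a|\lambda)>0$. It is \emph{continuous} if
\[
\beta_k:=\max\{\pu(a|v)-\pl(a|v)\colon a\in A,\ v\in A^k,\ p(v)>0\}
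\]
tends to zero. Our first theorem needs less than either property.

\begin{assumption}\label{ass:loc}
For every $a\in A$, almost surely $\pu(a|X_{-k}^{-1})-\pl(a|X_{-k}^{-1})\to0$ as $k\to\infty$.
\end{assumption}

\begin{assumption}\label{ass:rec}
For every $d\ge1$ there is $m\ge1$ such that
\[
\epsilon_{d,m}:=\min_{v\in A^d,\ p(v)>0}\ \essinf\ \frac1m\sum_{i=1}^m\P(X_{i-d+1}^i=v\mid X_{-\infty}^0)>0.
\]
\end{assumption}

Assumption~\ref{ass:loc} is automatic for a chain governed by a probabilistic context tree, that is, when almost every past ends in a finite context. It also holds for continuous chains. Assumption~\ref{ass:rec} follows from non-nullness, which gives $\epsilon_{d,2d}\ge\eta^d/2$. It also holds if the conditional probabilities in it converge to $p(v)$ uniformly in the past. Under the hypotheses of \cite{GL11} this convergence is the loss of memory property of \cite[Corollary~4.1]{CFF}.

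For $d\ge K$ define the separation
\[
\gamma_{K,d}=\min_{u\in I_K}\ \max_{a,v,v'}\ \bigl[\pl(a|v)-\pu(a|v')\bigr],
\]
where $a\in A$ and $v,v'$ range over the words of $A^d$ that end in $u$ and have positive probability.

The counts of the sample are
\[
N_n(wa)=\sum_{i=\ell(w)}^{n-1}\Id\{X_{i-\ell(w)}^{i}=wa\},\qquad N_n(w\cdot)=\sum_{a\in A}N_n(wa).
\]
Put $\hat p_n(a|w)=N_n(wa)/N_n(w\cdot)$. For a probability $q$ on $A$ let
\[
L_n(w,q)=N_n(w\cdot)\,D(\hat p_n(\cdot|w)\|q),
\]
with $L_n(w,q)=0$ if $N_n(w\cdot)=0$. A word of length $j$ will be charged
\[
c_n(j)=(|A|+2)\log(n+1)+(j+1)\log(2|A|).
\]

\begin{definition}\label{def:est}
Let $\delta\ge0$. A word $u$ belongs to $\hat I_n^\delta$ if for every probability $q$ on $A$ there is a finite antichain $S$ of words ending in $u$ such that
\[
\sum_{v\in S}\bigl[L_n(v,q)-c_n(\ell(v))\bigr]>n\delta .
\]
This set is finite and suffix-closed. Its tree is denoted by $\hat\TT_n^\delta$.
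\end{definition}

We also consider the pruning rule of \cite{GL08}, written in terms of internal nodes. Let
\[
\tilde p_n(a|w)=\frac{N_n(wa)+1}{N_n(w\cdot)+|A|},\qquad
\Delta_n(w)=\max_a|\tilde p_n(a|w)-\tilde p_n(a|\suf(w))|.
\]
A word $u$ is an internal node of $\tilde\TT_n^{\delta,d}$ if some $w\succ u$ satisfies $\ell(w)\le d$, $N_n(w\cdot)\ge1$ and $\Delta_n(w)>\delta$.

\begin{theorem}\label{thm:exp}
Let the chain satisfy Assumptions~\ref{ass:loc} and~\ref{ass:rec}; for instance, let it be governed by any non-null probabilistic context tree. For every $K\ge1$ there are $d\ge K$ and $m\ge1$ such that $\gamma=\gamma_{K,d}$ and $\epsilon=\epsilon_{d,m}$ are positive. For any such $d$ and $m$, and all $n\ge1$, the following hold.
\begin{enumerate}
\item[(a)] Let $\kappa=2\epsilon\gamma^2/(8+m\gamma^2)$. For every $\delta\ge0$,
\[
\P(\hat\TT_n^\delta|_K\ne\TT|_K)\le\frac{e^{-n\delta}}{(n+1)^2}
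+2|A|^K\exp\Bigl[-\frac{(n-d-m)\kappa-n\delta-c_n(d)}4\Bigr].
\]
The first term bounds $\P(O_n)$, and does so for every stationary chain. The second bounds $\P(U_{n,K})$.
\item[(b)] Let $0<\delta<\gamma/(2d)$ and $t=\frac12\min(\delta,\gamma-2d\delta)$. Then
\[
\P(\tilde\TT_n^{\delta,d}|_K\ne\TT|_K)\le4|A|^{d+1}\exp\Bigl[2t|A|-(n-d-m)\frac{\epsilon t^2}{1+2mt^2}\Bigr].
\]
\end{enumerate}
\end{theorem}

The bound in (a) is exponentially small for every $\delta\in(0,\kappa)$. It also gives estimators that need no knowledge of the chain.

\begin{corollary}\label{cor:cons}
Under Assumptions~\ref{ass:loc} and~\ref{ass:rec}, for every $K$ we have $\hat\TT_n^0|_K=\TT|_K$ for all large $n$, almost surely. If $0\le r_n=o(n)$, then $\P(\hat\TT_n^{r_n/n}|_K\ne\TT|_K)\le e^{-r_n}$ for all large $n$.
\end{corollary}

We turn to the exact exponents. Let the chain be non-null. For a probability $\mu$ on $A^{k+1}$ and $v\in A^k$, write $\mu(v\cdot)=\sum_a\mu(va)$ and $\mu(a|v)=\mu(va)/\mu(v\cdot)$. For $\ell(u)<k$ put
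\begin{align*}
H(\mu)&=\sum_{v\in A^k}\mu(v\cdot)\,D(\mu(\cdot|v)\|p(\cdot|v)),\\
G_u(\mu)&=\min_q\sum_{v\in A^k,\ v\succ u}\mu(v\cdot)\,D(\mu(\cdot|v)\|q).
\end{align*}
The minimum is attained at $q(a)\propto\sum_{v\succ u}\mu(va)$. Substituting this value shows that $G_u$, like $H$, is uniformly continuous on the simplex. Let $\PP_k$ be the compact set of those $\mu$ under which the first $k$ and the last $k$ letters have the same law. For $k\ge K$ and $\delta\ge0$ define
\[
E_{K,k}(\delta)=\min\{H(\mu)\colon\mu\in\PP_k,\ G_u(\mu)\le\delta\text{ for some }u\in I_K\}.
\]

\begin{definition}
An estimator has \emph{level} $\delta\ge0$ if $R(O_n)\to0$ and $\limsup\frac1n\log R(O_n)\le-\delta$ for the law $R$ of every stationary Markov chain of finite order with positive transition probabilities. Here $O_n$ refers to the tree of $R$.
\end{definition}

Every estimator that is consistent for these Markov chains has level $0$. By Theorem~\ref{thm:exp}, $\hat\TT_n^\delta$ has level $\delta$.

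\begin{theorem}\label{thm:opt}
Let the chain be non-null and continuous, and let $K\ge1$ and $\delta\ge0$. The limit $E_K(\delta)=\lim_kE_{K,k}(\delta)$ exists, and $|E_K(\delta)-E_{K,k}(\delta)|\le\beta_k/\eta$. Moreover:
\begin{enumerate}
\item[(a)] the estimator $\hat\TT_n^\delta$ satisfies
\[
\lim_{n\to\infty}-\frac1n\log\P(U_{n,K})=E_K(\delta);
\]
\item[(b)] every estimator of level $\delta$ satisfies
\[
\limsup_{n\to\infty}-\frac1n\log\P(U_{n,K})\le E_K(\delta).
\]
\end{enumerate}
\end{theorem}

Together the two theorems give $E_K(\delta)\ge(\kappa-\delta)/4$. In particular $E_K(0)>0$.

Now fix $d_n\to\infty$ with $d_n=o(n)$, and positive sequences $\delta_n\to0$ and $f_n=o(n)$. Consider the following classical estimators.
\begin{enumerate}
\item[(i)] The tree $\tilde\TT_n^{\delta_n,d_n}$.
\item[(ii)] Rissanen's algorithm Context: $u$ is internal if some $w\succeq u$ with $\ell(w)<d_n$ has $\sum_{b\in A}L_n(bw,\hat p_n(\cdot|w))\ge f_n$.
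\item[(iii)] Penalized likelihood: a tree $\TT'$ of height at most $d_n$ that maximizes $\sum_{w\in\TT'}[\sum_aN_n(wa)\log\hat p_n(a|w)-f_n]$.
\end{enumerate}
In (ii) and (iii) the counts are restricted, as usual, to times $i\ge d_n$. In (iii), unlike in \cite{Leo}, a tree may have leaves that do not occur in the sample. It does not matter whether these are penalized.

\begin{corollary}\label{cor:class}
For a non-null continuous chain, each of the estimators \textup{(i)--(iii)} satisfies $\liminf-\frac1n\log\P(U_{n,K})\ge E_K(0)$. If it has level $0$, the limit exists and equals $E_K(0)$.
\end{corollary}

The last statement covers the BIC, that is $f_n=\frac{|A|-1}2\log n$ with $d_n=o(\log n)$, which is consistent for bounded trees by \cite{CT}.

Finally, Assumption~\ref{ass:rec} cannot be removed from Theorem~\ref{thm:exp}, and without continuity no estimator is optimal for all chains. Take $A=\{-1,0,1\}$. Call an estimator \emph{sound} if $\hat I_n=\emptyset$ with probability tending to one when the sample consists of independent fair signs.

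\begin{proposition}\label{prop:sharp}
\textup{(a)} For every positive sequence $r_n\to0$ there is a continuous chain, with almost surely finite contexts and $\pl(\pm1|\lambda)\ge1/4$, for which every sound estimator has $\P(U_{n,1})\ge r_n$ for all large $n$.

\textup{(b)} There is $c>0$ with the following property. Given a sound estimator and $\zeta>0$, there is a non-null chain with almost surely finite contexts for which $\liminf-\frac1n\log\P(U_{n,1})$ is at most $\zeta$ for this estimator and at least $c$ for another one. The latter is strongly consistent in the sense of Corollary~\ref{cor:cons}.
\end{proposition}

Part (a) is a precise form of the conjecture in \cite{GL11}.

\section{Exponential inequalities without mixing}\label{sec:ineq}

Our substitute for concentration around $p(a|w)$ says that $\hat p_n(a|w)$ stays near the interval $[\pl(a|w),\pu(a|w)]$. Put
\[
M_n^+(w,a)=N_n(wa)-\pu(a|w)N_n(w\cdot),\qquad
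M_n^-(w,a)=\pl(a|w)N_n(w\cdot)-N_n(wa).
\]

\begin{theorem}\label{thm:mart}
Consider any stationary chain and any $d,m\ge1$. If $p(w)>0$, $\ell(w)\le d$, $a\in A$, $t>0$ and $b\ge0$, then for either sign
\[
\P\bigl(M_n^\pm(w,a)\ge tN_n(w\cdot)-b\bigr)\le\exp\Bigl[2tb-(n-d-m)\frac{\epsilon_{d,m}t^2}{1+2mt^2}\Bigr].
\]
\end{theorem}

The second inequality concerns non-null chains. For these put $\omega_k=\beta_k/\eta$, so that
\begin{equation}\label{eq:omega}
|\log p(a|w)-\log p(a|v)|\le\omega_k\qquad\text{whenever }v\in A^k\text{ and }w\succeq v.
\end{equation}
For $n>k$ let $\mu_n^k$ be the empirical law of the $n$ blocks of length $k+1$ in $X_0^{n-1}$, read cyclically. It belongs to $\PP_k$.

\begin{theorem}\label{thm:types}
For a non-null chain, $n>k\ge1$ and $F\subset\PP_k$,
\[
\P(\mu_n^k\in F)\le(|A|/\eta)^k(n+1)^{|A|^{k+1}}\exp\Bigl[-n\Bigl(\inf_{\mu\in F}H(\mu)-\omega_k\Bigr)\Bigr].
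\]
\end{theorem}

The first theorem rests on a one-sided estimate for the counts.

\begin{lemma}\label{lem:count}
If $p(w)>0$, $\ell(w)\le d$ and $\theta>0$, then
\[
\E\,e^{-\theta N_n(w\cdot)}\le\exp\Bigl[-(n-d-m)\frac{\epsilon_{d,m}\theta}{1+m\theta}\Bigr].
\]
\end{lemma}

\begin{proof}
We may assume $n>d+m$. Choose $v\in A^d$ with $v\succeq w$ and $p(v)>0$. Then
\[
N_n(w\cdot)\ge N_n(v\cdot)=\sum_{i=d-1}^{n-2}\Id\{X_{i-d+1}^i=v\}.
\]
This sum contains $\lfloor(n-d)/m\rfloor\ge(n-d-m)/m$ disjoint blocks of $m$ consecutive terms. Let $Z\in[0,m]$ be the sum over a block $j<i\le j+m$. By stationarity, $\E(Z\mid X_{-\infty}^j)\ge m\epsilon_{d,m}$. By convexity, $e^{-\theta Z}\le1-(1-e^{-m\theta})Z/m$. Since $1-e^{-y}\ge y/(1+y)$ for $y\ge0$,
\[
\E(e^{-\theta Z}\mid X_{-\infty}^j)\le\exp\Bigl[-\frac{m\epsilon_{d,m}\theta}{1+m\theta}\Bigr].
\]
Apply this to the blocks in turn, starting from the last.
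\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mart}]
Write $M_n=M_n^\pm(w,a)$ and $N_n=N_n(w\cdot)$. If $X_0^{i-1}$ does not end in $w$, then $M_{i+1}=M_i$ and $N_{i+1}=N_i$. If it does, then $N_{i+1}=N_i+1$, and $\P(X_i=a\mid X_0^{i-1})$ lies between $\pl(a|w)$ and $\pu(a|w)$. In that case $M_{i+1}-M_i$ has non-positive conditional mean and takes values in an interval of length one. By Hoeffding's lemma, $\exp(4tM_n-2t^2N_n)$ is a supermartingale starting at one. The Markov and Cauchy--Schwarz inequalities give
\begin{align*}
\P(M_n\ge tN_n-b)&\le e^{2tb}\,\E\bigl[e^{2tM_n-t^2N_n}\,e^{-t^2N_n}\bigr]\\
&\le e^{2tb}\,\bigl(\E\,e^{-2t^2N_n}\bigr)^{1/2}.
\end{align*}
It remains to use Lemma~\ref{lem:count} with $\theta=2t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
For $x=x_0^{n-1}$ let $\Pi(x)=\prod_{i=k}^{n-1}p(x_i|x_{i-k}^{i-1})$. The chain rule and \eqref{eq:omega} give
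\begin{equation}\label{eq:markov}
\eta^ke^{-n\omega_k}\,\Pi(x)\le p(x)\le e^{n\omega_k}\,\Pi(x).
\end{equation}
Suppose that $x$ has cyclic empirical law $\mu$. Each of the $k$ transitions that wrap around has probability at least $\eta$, so
\begin{align*}
\eta^k\,\Pi(x)\le\prod_{v,a}p(a|v)^{n\mu(va)}
&=e^{-nH(\mu)}\prod_{v,a}\mu(a|v)^{n\mu(va)}\\
&\le e^{-nH(\mu)}\prod_{i=k}^{n-1}\mu(x_i|x_{i-k}^{i-1}).
\end{align*}
The sum of the last product over all such $x$ is at most $|A|^k$. Hence $\P(\mu_n^k=\mu)\le(|A|/\eta)^ke^{-n(H(\mu)-\omega_k)}$. Finally, $\mu_n^k$ takes at most $(n+1)^{|A|^{k+1}}$ values.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Three lemmas lead to Theorem~\ref{thm:exp}. They deal with separation, overestimation and underestimation.

\begin{lemma}\label{lem:sep}
Under Assumption~\ref{ass:loc}, $\gamma_{K,d}>0$ for all large $d$.
\end{lemma}

\begin{proof}
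Let $g(a|x)=\P(X_0=a\mid X_{-\infty}^{-1}=x)$. By martingale convergence and Assumption~\ref{ass:loc}, for almost every $x$ both $\pl(a|x_{-d}^{-1})$ and $\pu(a|x_{-d}^{-1})$ are defined for all $d$ and tend to $g(a|x)$. If $u\in I$, then for some $a$ the function $g(a|\cdot)$ is not almost surely constant on the pasts ending in $u$. So there are two pasts $x,y$ ending in $u$, along which the convergence holds, with $g(a|x)>g(a|y)$. Then $\pl(a|x_{-d}^{-1})-\pu(a|y_{-d}^{-1})>0$ for large $d$. The claim follows because $I_K$ is finite.
\end{proof}

\begin{lemma}\label{lem:over}
For every stationary chain, $\hat\TT_n^\delta$ satisfies $\P(O_n)\le(n+1)^{-2}e^{-n\delta}$.
\end{lemma}

\begin{proof}
Let $W=\{v\colon p(v)>0,\ v\notin I\}$, and let $S\subset W$ be a finite non-empty antichain. At each time $i$, at most one $v\in S$ is a suffix of $X_0^{i-1}$, and in that case $X_i$ has conditional law $p(\cdot|v)$. Therefore, for fixed probabilities $q_v\ll p(\cdot|v)$,
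\[
\prod_{v\in S}\ \prod_{a\colon p(a|v)>0}\Bigl(\frac{q_v(a)}{p(a|v)}\Bigr)^{N_n(va)}
\]
is a martingale in $n$ with mean one. Almost surely, $\exp\sum_{v\in S}L_n(v,p(\cdot|v))$ equals this product for $q_v=\hat p_n(\cdot|v)$, where we take $q_v=p(\cdot|v)$ if $N_n(v\cdot)=0$. This family has at most $(n+1)^{|A||S|}$ possible values. Summing over them,
\[
\E\exp\sum_{v\in S}L_n(v,p(\cdot|v))\le(n+1)^{|A||S|}.
\]
With $z_v=(n+1)^{-2}(2|A|)^{-\ell(v)-1}$, Markov's inequality gives
\begin{equation}\label{eq:S}
\P\Bigl(\sum_{v\in S}\bigl[L_n(v,p(\cdot|v))-c_n(\ell(v))\bigr]>n\delta\Bigr)\le e^{-n\delta}\prod_{v\in S}z_v .
\end{equation}

Suppose that $u\in\hat I_n^\delta\setminus I$. Then $u$ occurs in the sample, so $p(u)>0$ almost surely. Apply Definition~\ref{def:est} with $q=p(\cdot|u)$, and remove from the resulting antichain the words with $N_n(v\cdot)=0$. This can only increase the sum. The remaining words lie in $W$ and have $p(\cdot|v)=q$, so one of the events in \eqref{eq:S} occurs. Since $z:=\sum_{v\in A^*}z_v=|A|^{-1}(n+1)^{-2}$, summing over $S$ gives
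\[
\P(O_n)\le e^{-n\delta}(e^z-1)\le2ze^{-n\delta}\le(n+1)^{-2}e^{-n\delta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:under}
In the setting of Theorem~\ref{thm:exp}, let $s=n\delta+c_n(d)$. For every $u\in I_K$,
\[
\P(u\notin\hat I_n^\delta)\le2\exp\bigl[\tfrac14\bigl(s-(n-d-m)\kappa\bigr)\bigr].
\]
\end{lemma}

\begin{proof}
Fix $a\in A$ and $v,v'\in A^d$ ending in $u$ with $\pl(a|v)-\pu(a|v')\ge\gamma$. If $u\notin\hat I_n^\delta$, the antichains $\{v\}$ and $\{v'\}$ show that some $q$ satisfies both $L_n(v,q)\le s$ and $L_n(v',q)\le s$. By Pinsker's inequality, for $w\in\{v,v'\}$,
\[
|N_n(wa)-q(a)N_n(w\cdot)|\le\sqrt{sN_n(w\cdot)/2}\le\frac\gamma4N_n(w\cdot)+\frac s{2\gamma}.
\]
Either $q(a)\le\pl(a|v)-\gamma/2$ or $q(a)\ge\pu(a|v')+\gamma/2$. Accordingly,
\[
M_n^-(v,a)\ge\frac\gamma4N_n(v\cdot)-\frac s{2\gamma}
\qquad\text{or}\qquad
M_n^+(v',a)\ge\frac\gamma4N_n(v'\cdot)-\frac s{2\gamma}.
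\]
Neither event involves $q$. Apply Theorem~\ref{thm:mart} to each, with $t=\gamma/4$ and $b=s/(2\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Lemma~\ref{lem:sep} and Assumption~\ref{ass:rec} provide $d$ and $m$. Part (a) follows from Lemmas~\ref{lem:over} and~\ref{lem:under}, because $|I_K|\le|A|^K$.

For (b), consider the event that $M_n^\pm(w,a)<tN_n(w\cdot)-|A|$ for both signs, all $a$, and all $w$ with $\ell(w)\le d$ and $p(w)>0$. These are at most $4|A|^{d+1}$ conditions, so by Theorem~\ref{thm:mart} the complement has at most the stated probability. On this event every such $w$ has $N_n(w\cdot)\ge1$ and
\[
\pl(a|w)-t<\tilde p_n(a|w)<\pu(a|w)+t .
\]
We check that almost surely no error occurs on it.

Let $u\notin I$, and let $w\succ u$ have $\ell(w)\le d$ and $N_n(w\cdot)\ge1$. At both $w$ and $\suf(w)$ we have $\pl=\pu=p(\cdot|u)$. Hence $\Delta_n(w)<2t\le\delta$, and $u$ is not declared internal.

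Let $u\in I_K$, and take $a,v,v'$ as in the proof of Lemma~\ref{lem:under}. Then
\[
\tilde p_n(a|v)-\tilde p_n(a|v')>\gamma-2t\ge2d\delta .
\]
The path from $v$ to $u$ and then to $v'$ has at most $2d$ edges $(w,\suf(w))$, each with $w\succ u$ and $p(w)>0$. One of them has $\Delta_n(w)>\delta$, so $u$ is declared internal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cons}]
For $\delta=r_n/n$, the bound of Theorem~\ref{thm:exp}(a) is $(n+1)^{-2}e^{-r_n}+e^{-n\kappa/4+o(n)}$. It is eventually less than $e^{-r_n}$. For $r_n=0$ it is summable, and the Borel--Cantelli lemma applies.
\end{proof}

Theorem~\ref{thm:opt} also takes three lemmas. In them the chain is non-null and continuous, so that $\omega_k\to0$.

\begin{lemma}\label{lem:limit}
If $j>k\ge K$, then $|E_{K,j}(\delta)-E_{K,k}(\delta)|\le\omega_k$.
\end{lemma}

\begin{proof}
Let $\nu\in\PP_j$, and let $\mu\in\PP_k$ be the law of its last $k+1$ letters. In the definition of $H(\nu)$, replace each $p(\cdot|w)$ by $p(\cdot|v)$, where $v$ is the suffix of $w$ of length $k$. Call the result $H'(\nu)$. By \eqref{eq:omega}, $|H(\nu)-H'(\nu)|\le\omega_k$. Convexity of the divergence gives
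\[
H'(\nu)\ge H(\mu),\qquad G_u(\nu)\ge G_u(\mu).
\]
Thus $E_{K,k}(\delta)\le E_{K,j}(\delta)+\omega_k$. Conversely, any $\mu\in\PP_k$ defines a stationary Markov chain of order $k$. If $\nu$ is the law of $j+1$ consecutive letters of that chain, both inequalities are equalities. This gives $E_{K,j}(\delta)\le E_{K,k}(\delta)+\omega_k$.
\end{proof}

In particular $E_K(\delta)$ exists and is within $\omega_k$ of $E_{K,k}(\delta)$.

\begin{lemma}\label{lem:crit}
Suppose that for each $k\ge K$ there are numbers $s_n\to\delta$ such that, for large $n$ and all $u\in I_K$, the event $u\notin\hat I_n$ implies $G_u(\mu_n^k)\le s_n$. Then $\liminf-\frac1n\log\P(U_{n,K})\ge E_K(\delta)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:types}, the lower limit is at least $E_{K,k}(\delta')-\omega_k$ for every $\delta'>\delta$. Since $\PP_k$ is compact and $H$ and $G_u$ are continuous, $E_{K,k}(\delta')\to E_{K,k}(\delta)$ as $\delta'\downarrow\delta$. Now let $k\to\infty$.
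\end{proof}

The measure attaining $E_{K,k}(\delta)$ may have zeros, while the level of an estimator concerns only positive chains. The next lemma closes this gap.

\begin{lemma}\label{lem:pos}
Let $\ell(u)<k$, and let $\mu\in\PP_k$ satisfy $G_u(\mu)\le\delta$. For every $\zeta>0$ there is a strictly positive $\nu\in\PP_k$ with $H(\nu)\le H(\mu)+\zeta$, such that $G_u(\nu)<\delta$ if $\delta>0$ and $G_u(\nu)=0$ if $\delta=0$.
\end{lemma}

\begin{proof}
Let $\delta>0$, and let $q$ attain the minimum in $G_u(\mu)$. For this fixed $q$, the sum defining $G_u$ is convex in $\mu$ and vanishes at $q^{\otimes(k+1)}\in\PP_k$. Mixing $\mu$ with a small amount of this product measure makes $G_u<\delta$. Mixing the result with a small enough amount of the uniform measure makes it positive and keeps $G_u<\delta$. By continuity, $H$ changes as little as we wish.

Let $\delta=0$. View $\mu$ as a stationary Markov chain with states in $A^k$. It is a convex combination of its normalized restrictions to its closed irreducible classes. These have the transition probabilities of $\mu$. So each has $G_u=0$, and $H(\mu)$ is the same combination of their values of $H$. We may therefore assume that $\mu$ has a single class $C$.

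The states of $C$ that end in $u$ share one transition law $q$. If there is no such state, let $q$ be uniform. Define a kernel $\pi$ on all of $A^k$ as follows. On $C$ it is that of $\mu$. Outside $C$, the next letter has law $q$ if the state ends in $u$, and is uniform otherwise.

We claim that $C$ is accessible from every state. This is clear if no state of $C$ ends in $u$, since $\pi$ is then uniform outside $C$. Otherwise fix $v_0\in C$ ending in $u$. From any state we may append the letters of $u$, one at a time, until we first reach a state that is in $C$ or ends in $u$. In the second case we go on by copying the letters of a possible path of $k$ steps from $v_0$. The two paths always share their last $\ell(u)$ letters. So, while ours is outside $C$, either its next letter is uniform or both paths use $q$, and the step has positive probability. After $k$ steps the paths coincide, which proves the claim.

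Thus $\mu$ is the only stationary law of $\pi$. For $\theta\in(0,1)$, the kernel $(1-\theta)\pi(a|v)+\theta/|A|$ is positive and is the same at all states ending in $u$. Its stationary law $\nu_\theta\in\PP_k$ is therefore positive and has $G_u(\nu_\theta)=0$. As $\theta\to0$, every limit point of $\nu_\theta$ is stationary for $\pi$. Hence $\nu_\theta\to\mu$ and $H(\nu_\theta)\to H(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We begin with (b). Fix $k\ge K$ and $\zeta>0$. Let $u\in I_K$ and $\mu$ attain $E_{K,k}(\delta)$, and take $\nu$ from Lemma~\ref{lem:pos}. Let $Q$ be the law of the stationary Markov chain of order $k$ defined by $\nu$. At the states ending in $u$, replace its transition laws by the minimizer $q$ in $G_u(\nu)$, and let $R$ be the stationary law of the resulting chain. Both chains have positive transitions, and $u$ is not an internal node for $R$. By the ergodic theorem and \eqref{eq:markov}, $Q$-almost surely
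\begin{equation}\label{eq:lr}
\lim_n\frac1n\log\frac{Q(X_0^{n-1})}{R(X_0^{n-1})}=G_u(\nu),\qquad
\limsup_n\frac1n\log\frac{Q(X_0^{n-1})}{p(X_0^{n-1})}\le H(\nu)+\omega_k .
\end{equation}

Let $B_n\subset A^n$ be the set of samples for which $u\notin\hat I_n$. Then $R(B_n^c)\le R(O_n)$. If $\delta=0$, then $Q=R$ and so $Q(B_n)\to1$. If $\delta>0$, choose $s$ with $G_u(\nu)<s<\delta$. Then
\[
Q(B_n^c)\le Q\{x\colon Q(x)>e^{ns}R(x)\}+e^{ns}R(O_n)\longrightarrow0 ,
\]
so again $Q(B_n)\to1$. The second relation in \eqref{eq:lr} now gives
\[
\P(U_{n,K})\ge\sum_{x\in B_n}p(x)\ge(1-o(1))\,e^{-n(H(\nu)+\omega_k+\zeta)}.
\]
The upper limit in (b) is thus at most $E_{K,k}(\delta)+\omega_k+2\zeta$. Let $\zeta\to0$ and $k\to\infty$.

For (a), the estimator $\hat\TT_n^\delta$ has level $\delta$, so by (b) it is enough to check the condition of Lemma~\ref{lem:crit}. Let $u\in I_K\setminus\hat I_n^\delta$, and use the antichain $\{v\in A^k\colon v\succ u\}$ in Definition~\ref{def:est}. The probability $\nu_n(va)=N_n(va)/(n-k)$ on $A^{k+1}$ then satisfies
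\[
(n-k)\,G_u(\nu_n)\le n\delta+|A|^kc_n(k).
\]
It is within $k/n$ of $\mu_n^k$ in total variation, and $G_u$ is uniformly continuous. Hence $G_u(\mu_n^k)\le\delta+o(1)$, uniformly in the sample.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
By Theorem~\ref{thm:opt}(b), it is enough to check the condition of Lemma~\ref{lem:crit} with $\delta=0$. Fix $k\ge K$, take $n$ with $d_n\ge k$, and suppose that $u\in I_K$ is not declared internal.

For (i), let $q=\tilde p_n(\cdot|u)$ and let $v\in A^k$ end in $u$. If $N_n(v\cdot)\ge1$, then $|\tilde p_n(a|v)-q(a)|\le k\delta_n$. Also $|N_n(va)-N_n(v\cdot)\tilde p_n(a|v)|\le|A|$. In all cases, therefore,
\[
|N_n(va)-N_n(v\cdot)q(a)|\le|A|+nk\delta_n=o(n).
\]
So $\mu_n^k$ is within $o(1)$ of a probability at which $G_u$ vanishes, and uniform continuity applies.

For (ii) and (iii), let $\nu_n$ be the empirical law of the blocks $X_{i-k}^i$ with $d_n\le i<n$. It is within $d_n/n$ of $\mu_n^k$, so it suffices to show that $(n-d_n)G_u(\nu_n)\le|A|^kf_n$. With $\Lambda(w)=\sum_aN_n(wa)\log\hat p_n(a|w)$ we have
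\[
(n-d_n)G_u(\nu_n)=\sum_{v\in A^k,\,v\succ u}\Lambda(v)-\Lambda(u)
=\sum_{w\succeq u,\ \ell(w)<k}\Bigl[\sum_{b\in A}\Lambda(bw)-\Lambda(w)\Bigr].
\]
The bracket equals $\sum_bL_n(bw,\hat p_n(\cdot|w))$. In case (ii) each of the at most $|A|^k$ brackets is less than $f_n$. In case (iii), some $u'\preceq u$ is a leaf of the maximizing tree. Replacing it by all its extensions of length $k$ cannot improve the criterion, so $(n-d_n)G_{u'}(\nu_n)\le|A|^kf_n$. Finally $G_u\le G_{u'}$, by the definition of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $V_n$ be the event that $X_0^{n-1}$ contains no zero.

(a) Choose $1\le n_1<n_2<\cdots$ such that $r_n\le2^{-i-2}$ for $n\ge n_i$, and put $s_i=1/(2n_{i+1})$. Let the zeros form a stationary renewal process whose spacing $\xi$ satisfies
\[
\P(\xi>j)\ \propto\ \sum_{i\ge1}2^{-i}s_i(1-s_i)^j,\qquad j\ge0.
\]
Its mean is finite. Fill the other sites with independent fair signs. After a zero followed by $j$ signs, the probability $h_j$ of a zero is the average of the $s_i$ with weights proportional to $2^{-i}s_i(1-s_i)^j$. Hence $0<h_j\le1/2$ and $h_j\to0$. It follows that $\lambda\in I$, that $\pl(\pm1|\lambda)\ge1/4$, and that $\beta_k\le\sup_{j\ge k}h_j\to0$. For $n_i\le n<n_{i+1}$,
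\[
\P(V_n)=\frac1{\E\xi}\sum_{j\ge n}\P(\xi>j)=\sum_{l\ge1}2^{-l}(1-s_l)^n\ge2^{-i}(1-ns_i)\ge2r_n .
\]
Given $V_n$, the sample consists of independent fair signs. A sound estimator therefore has $\P(U_{n,1}\mid V_n)\to1$.

(b) Fix $r\in(0,1/2]$ with $-\log(1-r)\le\zeta$. Let $\sigma=(\sigma_j)_{j\ge0}$ be a sequence of signs. The \emph{state} of a past is the pair $(j,b)$, where $j$ is the number of symbols since the last zero and $b$ is the last symbol. In state $(j,b)$, let the next symbol be $0$ with probability $r$, and $a\in\{-1,1\}$ with probability
\[
(1-r)(2+\sigma_jab)/4 .
\]
The zeros occur independently, so this defines a stationary chain $\P_\sigma$. It is non-null, has almost surely finite contexts, and has $\lambda\in I$.

In a run of signs, the first sign is fair. Independently of it, the products of consecutive signs are independent, with means $\sigma_1/2,\sigma_2/2,\dots$. If the $\sigma_j$ are themselves independent fair signs, a single run therefore consists of independent fair signs. So for a sound estimator the average over $\sigma$ of $\P_\sigma(U_{n,1}\mid V_n)$ tends to one. By Fatou's lemma, some $\sigma$ has $\limsup_n\P_\sigma(U_{n,1}\mid V_n)=1$. Since $\P_\sigma(V_n)=(1-r)^n$, the lower limit in the statement is at most $\zeta$ for this $\sigma$.

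Fix this $\sigma$, and write $p$ for its word probabilities. Define a second estimator by adding $\lambda$ to $\hat I_n^0$ whenever the sample $x$ satisfies $p(x)>n^2\max_qq^{\otimes n}(x)$. The addition can be wrong only for independent symbols, and then it has probability at most $n^{-2}$. Strong consistency is thus preserved. The maximum over $q$ is attained at one of at most $(n+1)^3$ empirical laws, so this estimator satisfies
\[
\P_\sigma(U_{n,1})\le n(n+1)^3\max_q\sum_{x\in A^n}\sqrt{p(x)\,q^{\otimes n}(x)} .
\]

Given the state, the law $\phi$ of the next two symbols depends only on $r$, $\sigma_jb$ and $\sigma_{j+1}$. As $r$ ranges over $[0,1/2]$, these laws form a compact set. None is a product, because the second symbol has different laws after $1$ and after $-1$. Hence there is an absolute constant $\rho<1$ such that
\[
\sum_{a,a'}\sqrt{\phi(aa')q(a)q(a')}\le\rho
\]
for all these $\phi$ and all $q$. Write $p$ as a mixture over the initial state $(j,b)$, whose weight is at most $(1-r)^j$. Using subadditivity of the square root, and summing over two symbols at a time, we get
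\[
\sum_{x\in A^n}\sqrt{p(x)\,q^{\otimes n}(x)}\le2\sum_{j\ge0}(1-r)^{j/2}\,\rho^{\lfloor n/2\rfloor}.
\]
The claim holds with $c=-\frac12\log\rho$.
\end{proof}

\section{Final remarks}\label{sec:final}

We first compare the constants in the setting of \cite{GL08}, using its notation $\alpha_k$, $\alpha$, $D_d$ and $\epsilon_d$. The last of these is the smallest probability of a word of length $d$. The exponent obtained there is at most $\epsilon_d^2D_d^2/(64|A|^2(d+1))$. Since $\beta_k\le1-\alpha_k$, inequality \eqref{eq:omega} gives $\epsilon_{d,2d}\ge\frac12e^{-\alpha/\eta}\epsilon_d$. With $m=2d$ and $\delta=\kappa/5$, Theorem~\ref{thm:exp}(a) thus gives the exponent
\[
\frac\kappa5\ \ge\ \frac{e^{-\alpha/\eta}\,\epsilon_d\,\gamma^2}{40+10d\gamma^2}.
\]
If $d\ge K$ is at least the height of the tree, then $\gamma\ge D_d$. As $\epsilon_d\le|A|^{-d}$, the gain is then exponential in $d$ for fixed $\alpha$ and $\eta$.

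The order of $\kappa$ cannot be improved in general. Let $A=\{0,1\}$, $K\le d$ and $0<\gamma\le1/(4d)$. Let the probability of a $1$ be $\frac12+\gamma$ after $d$ zeros, and $\frac12$ otherwise. Then $\gamma_{K,d}=\gamma$, $\beta_d=0$ and $\epsilon_{d,2d}\ge2^{-d-2}$. Taking $m=2d$, and the uniform measure in $E_{K,d}(0)$, we find
\[
2^{-d}\gamma^2/65\ \le\ \kappa/4\ \le\ E_K(0)\ \le\ 3\cdot2^{-d}\gamma^2 .
\]

Both theorems reach chains for which concentration of frequencies is false. Bramson and Kalikow \cite{BK} constructed continuous non-null transition probabilities with several stationary laws. Under a proper mixture of these laws, the frequency of some word does not converge to its probability. The truncated tree is nevertheless recovered exponentially fast, with the optimal trade-off.

Some limitations remain. Theorem~\ref{thm:exp}(b) asks for $\delta<\gamma/(2d)$, which can be more restrictive than the condition $\delta<D_d$ used in \cite{GL08} under summability. An exponential bound for both errors needs a threshold that is small relative to the chain; this is unavoidable already for Markov chains \cite{FLN}, and Corollary~\ref{cor:cons} attains every slower rate. Finally, we have not determined the best exponent for an individual chain that is discontinuous or is not non-null.

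\begin{thebibliography}{99}

\bibitem{AD} P. Alquier and P. Doukhan, Empirical concentration for chains with infinite memory, arXiv:2610.32265 (2026).

\bibitem{BO} A. Belloni and R. I. Oliveira, Approximate group context tree, \emph{Ann. Statist.} 45 (2017), 355--385.

\bibitem{BK} M. Bramson and S. Kalikow, Nonuniqueness in $g$-functions, \emph{Israel J. Math.} 84 (1993), 153--160.

\bibitem{BW} P. B\"uhlmann and A. J. Wyner, Variable length Markov chains, \emph{Ann. Statist.} 27 (1999), 480--513.

\bibitem{CGT} J.-R. Chazottes, S. Gallo and D. Y. Takahashi, Gaussian concentration bounds for stochastic chains of unbounded memory, \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{CFF} F. Comets, R. Fern\'andez and P. A. Ferrari, Processes with long memory: regenerative construction and perfect simulation, \emph{Ann. Appl. Probab.} 12 (2002), 921--943.

\bibitem{CT} I. Csisz\'ar and Z. Talata, Context tree estimation for not necessarily finite memory processes, via BIC and MDL, \emph{IEEE Trans. Inform. Theory} 52 (2006), 1007--1016.

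\bibitem{FW} F. Ferrari and A. Wyner, Estimation of general stationary processes by variable length Markov chains, \emph{Scand. J. Statist.} 30 (2003), 459--480.

\bibitem{FLN} L. Finesso, C.-C. Liu and P. Narayan, The optimal error exponent for Markov order estimation, \emph{IEEE Trans. Inform. Theory} 42 (1996), 1488--1497.

\bibitem{FO} H. F\"ollmer and S. Orey, Large deviations for the empirical field of a Gibbs measure, \emph{Ann. Probab.} 16 (1988), 961--977.

\bibitem{GaL} S. Gallo and F. Leonardi, Nonparametric statistical inference for the context tree of a stationary ergodic process, \emph{Electron. J. Stat.} 9 (2015), 2076--2098.

\bibitem{GL08} A. Galves and F. Leonardi, Exponential inequalities for empirical unbounded context trees, in \emph{In and Out of Equilibrium 2}, Progr. Probab. 60, Birkh\"auser, 2008, 257--269; arXiv:0710.5900.

\bibitem{GL11} A. Garivier and F. Leonardi, Context tree selection: a unifying view, \emph{Stochastic Process. Appl.} 121 (2011), 2488--2506.

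\bibitem{GB} E. Gassiat and S. Boucheron, Optimal error exponents in hidden Markov models order estimation, \emph{IEEE Trans. Inform. Theory} 49 (2003), 964--980.

\bibitem{Hoe} W. Hoeffding, Asymptotically optimal tests for multinomial distributions, \emph{Ann. Math. Statist.} 36 (1965), 369--401.

\bibitem{Leo} F. Leonardi, Some upper bounds for the rate of convergence of penalized likelihood context tree estimators, \emph{Braz. J. Probab. Stat.} 24 (2010), 321--336.

\bibitem{MGZ} N. Merhav, M. Gutman and J. Ziv, On the estimation of the order of a Markov chain and universal data compression, \emph{IEEE Trans. Inform. Theory} 35 (1989), 1014--1019.

\bibitem{MW} G. Morvai and B. Weiss, On estimating the memory for finitarily Markovian processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007), 15--30.

\bibitem{Ris} J. Rissanen, A universal data compression system, \emph{IEEE Trans. Inform. Theory} 29 (1983), 656--664.

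\bibitem{RA} B. Ryabko and J. Astola, Universal codes as a basis for nonparametric testing of serial independence for time series, arXiv:cs/0506094 (2005).

\end{thebibliography}

\end{document}
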